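# Study of $B_c\to J/\psi\,(a_1,\ b_1,\ a_2,\ K_2^*)$ decays with the complete one-gluon amplitude of the heavy color dipole

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decays $B_c\to J/\psi X$ with $X=b_1(1235),\,a_2(1320),\,K_2^*(1430)$ require gluon exchange between the light quarks and the heavy system. Existing perturbative QCD (pQCD) predictions attach this gluon to the spectator only, which leaves a soft contribution uncanceled. We obtain the complete leading-twist amplitude at order $\alpha_s$, through first order in the heavy-quark velocities, for arbitrary heavy-meson wave functions. We prove a sharp bound on the spectator term that is independent of these wave functions, and evaluate the amplitude in closed form for exponential ones. The branching ratios are about $8\times10^{-6}$, $2\times10^{-6}$ and $1\times10^{-7}$, with a scale uncertainty of a factor of three to four. They lie two orders of magnitude below the pQCD values. At leading order in the velocities, the longitudinal polarization fractions are $0.90$, $0.72$ and $0.69$. For a longitudinal $a_1(1260)$, the spectator term vanishes to the order considered.

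## I. INTRODUCTION

Since its discovery at the Tevatron [1], the $B_c$ meson has been observed in many hadronic channels. LHCb has measured $B_c^+\to J/\psi\pi^+\pi^-\pi^+$, where the $a_1(1260)$ is prominent [2], and has studied the resonance content of several final states with three light hadrons [3]. Other $P$-wave light mesons are natural targets for the next analyses.

The mesons $b_1(1235)$, $a_2(1320)$ and $K_2^*(1430)$ are of special interest. The weak current cannot create a tensor meson, and it creates the $b_1$ only through isospin violation. As Diehl and Hiller stressed for $B$ decays [4], such channels measure nonfactorizable gluon exchange directly.

We know of two calculations of these $B_c$ decays, by Liu [5] and by Zhao and Yu [6], both in leading-order pQCD. They find large rates. For the ratio
$$R_X=\frac{\mathcal B(B_c\to J/\psi X)}{\mathcal B(B_c\to J/\psi\pi)},$$
they give $R_{b_1}=0.68$ and $0.65$, respectively.

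Each existing approach to the nonfactorizable amplitude leaves something out:

- Leading-order pQCD keeps the spectator diagrams. It omits the vertex diagrams, in which the gluon ends on the $b$ or $c$ quark.
- QCD factorization [7], as applied to $B_c$ decays into $\pi,K,\rho,K^*$ [8,9], keeps the vertex diagrams and omits the spectator.
- Nonrelativistic QCD has been applied to the same four light mesons, including one-loop corrections, by Qiao, Sun, Yang and Zhu [10]; see also Ref. [11]. It expands about zero relative momentum of the heavy quarks. However, the recoil momentum of the spectator, $1.1$ GeV, is smaller than the momentum scale of the transition form factor, $1.7$ GeV.

Here we keep both sets of diagrams and do not expand in the ratio of these two momenta. The new results are:

1. A formula for the spectator amplitude with arbitrary wave functions, complete through first order in the heavy-quark velocities.
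2. A sharp upper bound on this amplitude.
3. The cancellation of its soft region against the vertex diagrams, and the resulting mean gluon momentum.
4. Closed expressions for the rates and polarization fractions.

We use the small-velocity limit of Shifman and Voloshin [12] and the vertex kernel of Beneke, Buchalla, Neubert and Sachrajda [7]. The position-space method is adapted from the theory of a fast electron in a Coulomb field [13].

Section II presents the amplitudes and the bound. Section III contains the numerical results, and Sec. IV is a summary. The remaining derivations are in the Appendix.

## II. THE THEORETICAL FRAMEWORK AND HELICITY AMPLITUDES

### A. The Wave Functions

We treat $B_c^-=b\bar c$; the conjugate decays have the same rates. The effective Hamiltonian is [14]
$$
\mathcal H_{\rm eff}=\frac{G_F}{\sqrt2}V_{cb}V_{uq}^*\,(C_0O_0+C_8O_8),\qquad
O_8=\bar c\gamma^\mu(1-\gamma_5)T^ab\;\bar q\gamma_\mu(1-\gamma_5)T^au ,
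\tag{1}
$$
where $q=d,s$, and $O_0$ is the same operator without color matrices. In the notation of Ref. [6], $C_0=C_2+C_1/3$ and $C_8=2C_1$.

Let $M$ and $M_\psi$ be the heavy-meson masses, and let $m=M_\psi/2$ be the spectator mass. We choose the frame in which the $B_c$ and the $J/\psi$ have rapidities $+\eta$ and $-\eta$ along the $z$ axis. The light meson then moves along $+z$ with energy $E$. Neglecting its mass $m_X$, we have
$$
e^{2\eta}=\frac{M}{M_\psi},\qquad E=(M+M_\psi)\sinh\eta,\qquad
\Delta\equiv2m\sinh\eta,\qquad \varepsilon\equiv\frac{E\cosh\eta}{m}.
\tag{2}
$$
Here $\Delta$ is the mean momentum lost by the spectator. In this frame both heavy mesons have speed $\tanh\eta=0.34$.

The heavy mesons are described by real, normalized $S$-wave functions. We need only their product:
$$
\rho(r)=\psi_{B_c}(r)\psi_{J/\psi}(r),\qquad
\tilde\rho(\mathbf k)=\int d^3r\,\rho(r)\,e^{-i\mathbf k\cdot\mathbf r},\qquad
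\xi=\tilde\rho(\Delta\hat{\mathbf z}).
\tag{3}
$$

We expand in $1/m$ at fixed $E$ and fixed bound-state size. In this expansion $m_b-m_c\simeq E$, $\eta=O(1/m)$, and the two wave functions differ by $O(1/m)$. The form factor $A_0(0)$ equals $\xi$ up to radiative and $O(1/m^2)$ corrections. Binding gluons are contained in the wave functions, and we work to first order in additional gluon exchange.

The twist-2 distribution amplitude of the light meson is
$$
\phi(x)=\sum_nB_n\phi_n(x),\qquad \phi_n=6x\bar x\,C_n^{3/2}(2x-1),\qquad \bar x=1-x,
\tag{4}
$$
where $x$ is the momentum fraction of the quark. It is normalized with a decay constant $f_X$. For the $a_1$, only even $n$ occur and $B_0=1$.

For the other three mesons $B_0$ vanishes or is negligible. As in Ref. [6], we keep $\phi_1=18x\bar x(2x-1)$, and we define $F_X=f_X|B_1|$. A tensor meson has $f_X=\sqrt{2/3}\,f_T$ and $B_1=5/3$. The inputs of Ref. [6], which come from Refs. [15,16], give at 1 GeV
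$$
F_{b_1}=351\ {\rm MeV},\qquad F_{a_2}=146\ {\rm MeV},\qquad F_{K_2^*}=161\ {\rm MeV}.
\tag{5}
$$

### B. The Longitudinal Amplitude

Only $O_8$ allows a single gluon to pass between the light pair and the heavy system. Up to an overall phase,
$$
\mathcal A_L=\frac{G_F}{\sqrt2}V_{cb}V_{uq}^*(M^2-M_\psi^2)f_X
\left\{C_0B_0A_0(0)+C_8\frac{C_F\alpha_s}{2N_c}\big[A_0(0)V+S\big]\right\}.
\tag{6}
$$
We write the vertex and spectator terms as $V=\sum B_nV_n$ and $S=\sum B_nS_n$.

The vertex kernel is known for arbitrary quark masses [7] and is stated in Eq. (A.1). For $r_c=m_c/m_b=0.30$ it gives
$$
V_1=\frac{6.83-11.49i}{4\pi}=0.54-0.91i .
\tag{7}
$$

The spectator term is derived in part 2 of the Appendix. With $\mathbf k$ the gluon momentum and $k=|\mathbf k|$, it is
$$
S=-\int_0^1\!dx\,\phi(x)\int\!\frac{d^3k}{(2\pi)^3}\,\tilde\rho(\mathbf k-\Delta\hat{\mathbf z})\,\frac{4\pi}{k^2}
\left[\frac{N_-(xE)}{D(xE)}-\frac{N_+(\bar xE)}{D(\bar xE)}\right]+O(1/m^2),
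\tag{8}
$$
$$
N_\pm(p)=2p-k_z+e^{\pm\eta}\,\frac{k^2+k_z^2}{2m},\qquad D(p)=2pk_z-k^2+i0 .
\tag{9}
$$
The term $2p-k_z$ comes from the color charge of the spectator, and we call it electric. The remaining term comes from its magnetic moment.

For antisymmetric $\phi$, the factors $e^{\pm\eta}$ combine exactly into $\cosh\eta$. For general $\phi$, this replacement changes only terms of order $1/m^2$. The $\mathbf k$ integral can then be done for any $\rho$. Define
$$
\omega=1-\frac zr,\qquad s=r\omega,\qquad e_1(a)=\frac{e^{ia}-1}{ia}.
$$
Part 3 of the Appendix gives our main formula,
$$
S=-\int_0^1dx\,\phi(x)\int d^3r\,\rho(r)\,e^{i\Delta z}\,\big[g(xE,\mathbf r)-g(\bar xE,\mathbf r)\big],\qquad g=g_E+g_M,
\tag{10}
$$
$$
\begin{aligned}
g_E&=-i\int^p\frac{dp'}{p'}\,e^{ip's}+\frac{i\omega}{2}\,e_1(ps),\\
g_M&=-\frac{\cosh\eta}{4mr}\Big[(2+\omega)e^{ips}+\omega(1-\omega)\,e_1(ps)\Big].
\end{aligned}
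\tag{11}
$$
The lower limit of the $p'$ integral cancels in Eq. (10).

The kernel in Eq. (10) is odd under $x\leftrightarrow\bar x$. Hence $S_n=0$ for all even $n$, through order $1/m$ and for any binding potential. This justifies neglecting the spectator for $\pi$ and for longitudinal $\rho$ and $a_1$. For $b_1$, $a_2$ and $K_2^*$, the spectator term is of the same order as the vertex term.

Two known results provide checks.

*Static vertex.* For $m\to\infty$, the $b\to c$ line is a color charge at the origin, opposite to that of the spectator. Setting $s=0$ in $g_E$ gives the vertex kernel $-i\ln(x/\bar x)$, and hence $V_1\to-3i/2$. This agrees with the $r_c\to1$ limit of Eq. (A.1).

*Large recoil.* If the relative momenta are neglected, $\tilde\rho(\mathbf k-\Delta\hat{\mathbf z})\to(2\pi)^3\rho(0)\,\delta^3(\mathbf k-\Delta\hat{\mathbf z})$. The electric terms then cancel between quark and antiquark, leaving
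$$
S\to\frac{2\pi\rho(0)}{mE\Delta}\int_0^1dx\,\phi(x)\left[\frac{e^{\eta}}{\bar x-x_0+i0}-\frac{e^{-\eta}}{x-x_0+i0}\right],\qquad x_0=\frac{\Delta}{2E}.
\tag{12}
$$
In this limit $M=m_b+m_c$ and $m=m_c$, and the form factor is [10]
$$A_0(0)=\frac{16\sqrt2\,\pi C_F\alpha_s\,\rho(0)\,(1+r_c)^{5/2}}{(1-r_c)^4\,r_c^{3/2}\,m_b^3}.$$
The ratio of the octet and singlet kernels is therefore
$$
\frac{(1-r_c)^2}{8N_c(1+r_c)^2(1+3r_c)}\left[\frac{1+r_c}{\bar x-x_0}-\frac{2r_c}{x-x_0}\right].
\tag{13}
$$
This reproduces Eq. (10) of Ref. [10], whose momentum fraction is our $\bar x$, including its sign and full mass dependence.

The two sets of diagrams must be kept together. For static sources and antisymmetric $\phi$, their sum is the amplitude in the field of a color dipole:
$$
\xi V+S=2\int_0^1\!dx\,\phi(x)\int\!\frac{d^3k}{(2\pi)^3}\big[\xi-\tilde\rho(\mathbf k-\Delta\hat{\mathbf z})\big]\frac{4\pi}{k^2}\,\frac{2xE-k_z}{D(xE)} .
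\tag{14}
$$
For $k\to0$, the angular average of $(2p-k_z)/D$ is $-i\pi/(2k)-1/p+\dots$. We have $\int\phi_1\,dx=0$ and $\int\phi_1\,dx/x=-3$. Gluons below a small momentum $k_0$ thus contribute
$$
\delta V_1=+\frac{12k_0}{\pi E},\qquad \frac{\delta S_1}{\xi}=-\frac{12k_0}{\pi E}.
\tag{15}
$$
The slope $12/(\pi E)=1.1\ {\rm GeV}^{-1}$ is large, so either set alone is very sensitive to soft gluons. This contribution cancels in the sum, because the bracket in Eq. (14) vanishes at $\mathbf k=0$.

### C. An Upper Bound

**Proposition.** Let $0\le\varepsilon\le12$. For any normalized $S$-wave functions, the amplitude (10) satisfies
$$
|S_1|\le\frac32+\frac{9\varepsilon}{20},
\tag{16}
$$
and the constant cannot be lowered.

*Proof.* By antisymmetry, $S_1=-2\int d^3r\,\rho\,e^{i\Delta z}\int dx\,\phi_1\,g$. We need the integrals
$$
\int_y^1\phi_1\,dx=9y^2\bar y^2,\qquad
U(y)\equiv\int_y^1\frac{\phi_1}{x}\,dx=3\bar y^2(4y-1),\qquad
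\int_y^1U\,dx=3y\bar y^3 .
\tag{17}
$$
Insert $e_1(xEs)=x^{-1}\int_0^xdy\,e^{iyEs}$ in Eq. (11) and exchange the order of integration. In $g_M$, integrate once by parts. The boundary terms vanish, and the resulting factor $iEs$ cancels the $1/r$. This gives
$$
S_1=i\int d^3r\,\rho(r)\int_0^1dy\,P(y,\omega)\,e^{i\Delta z+iyEs},
\tag{18}
$$
$$
P=\bar y^2\Big\{3\omega\bar y+9(2-\omega)y+\tfrac32\,\varepsilon\,\omega y\big[3(2+\omega)y+\omega(1-\omega)\bar y\big]\Big\}.
\tag{19}
$$

We next show that $P\ge0$. Since $0\le\omega\le2$, the square bracket is at least $6y-2\bar y$. Therefore
$$P\ge3\omega\bar y^2\,[\bar y-\varepsilon y(1-4y)].$$
This is nonnegative for $y\ge1/4$. For $y<1/4$ we have $\bar y>3/4$ and $y(1-4y)\le1/16$, so it is again nonnegative when $\varepsilon\le12$.

The total weight is
$$\int_0^1P\,dy=\frac32+\frac{3\varepsilon}{40}\,\omega(4+3\omega-\omega^2).$$
The variable $\omega$ is uniformly distributed on $[0,2]$, so the angular average of this weight is $3/2+9\varepsilon/20$. The exponential in Eq. (18) has modulus one, and $\int d^3r\,|\rho|\le1$ by the Cauchy–Schwarz inequality. This proves Eq. (16).

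Equality is approached when the two wave functions coincide and their size is much smaller than $1/E$. ∎

For the physical masses, $\varepsilon=2.32$ and $|S_1|\le2.54$.

### D. The Transverse Amplitudes

The transverse amplitudes are of twist 3. We compute them for static sources in the Wandzura–Wilczek approximation, which neglects three-parton distribution amplitudes and is also used in Ref. [6].

Define $T=V_1+S_1/A_0(0)$. For a meson of spin $J=1$ or $2$ with $\phi\propto\phi_1$, part 4 of the Appendix gives the longitudinal fraction $f_L$:
$$
\frac1{f_L}-1=J(J+1)\,\frac{m_X^2\cosh2\eta}{E^2}\left|\frac{T_\perp}{T}\right|^2 .
\tag{20}
$$
The transverse coefficient is
$$
\xi\,T_\perp=\int_0^1dx\,U(x)\int d^3r\,\rho\,e^{i\Delta z}\Big[-i\ln\frac x{\bar x}-g_\perp(xE,\mathbf r)+g_E(\bar xE,\mathbf r)\Big],
\tag{21}
$$
$$
g_\perp=-i\int^p\frac{dp'}{p'}\,e^{ip's}+\frac i2(2-\omega)\,e^{ips}.
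\tag{22}
$$
Equation (21) has no endpoint divergence.

### E. Closed Forms

For an exponential density $\rho=\kappa^3e^{-\kappa r}/8\pi$, the form factor is $\xi=(1+\Delta^2/\kappa^2)^{-2}$. All integrals then depend on one complex number,
$$
\zeta=\frac{\Delta-i\kappa}{2E}\equiv x_0-iy_0 .
\tag{23}
$$
As shown in part 5 of the Appendix, adding the electric spectator term to the static vertex kernel amounts to the replacement
$$
-i\ln\frac{x}{\bar x}\ \longrightarrow\ -i\ln\frac{x-\zeta}{\bar x-\zeta}.
\tag{24}
$$

Put $t=\zeta(1-\zeta)$, $d=1-2\zeta$ and $\ell=\ln(1-\zeta)-\ln(-\zeta)$, and define
$$
Y=\int_0^1\frac{x^2\bar x^2\,dx}{x-\zeta}=t^2\ell+d\Big(\frac1{12}+\frac t2\Big),\qquad
Y'=\frac{dY}{d\zeta}=2td\,\ell+\frac13-4t .
\tag{25}
$$
The electric and magnetic parts of $S_1$ are
$$
\frac{S_1^E}{\xi}=i\Big(\frac32-18Y\Big),\qquad
\frac{S_1^M}{\xi}=\varepsilon\Big[\frac{18x_0|\zeta|^2}{y_0}\,Y'+2i|\zeta|^4Z\Big],
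\tag{26}
$$
with $Z$ given in Eq. (A.11). The transverse coefficient is
$$
T_\perp=-i\Big(3t\ell+\frac{3d}2-6Y\Big)-\frac{\Delta}{\kappa}\,\zeta\Big[U(\zeta)\,\ell+\frac{17}2-21\zeta+12\zeta^2\Big].
\tag{27}
$$

## III. NUMERICAL RESULTS AND DISCUSSIONS

The inputs are listed in Table I. They give $E=3.378$ GeV, $\Delta=1.116$ GeV and $x_0=0.1652$.

**TABLE I.** Input parameters.

| Quantity | Value |
|---|---|
| $M,\ M_\psi$ | $6.275,\ 3.097$ GeV |
| $m_{a_1},\ m_{b_1},\ m_{a_2},\ m_{K_2^*}$ | $1.23,\ 1.23,\ 1.317,\ 1.427$ GeV |
| $f_\pi,\ f_{a_1}$ | $130.2,\ 238$ MeV |
| $V_{cb},\ V_{ud},\ V_{us}$ | $0.0418,\ 0.9744,\ 0.2250$ |
| $\tau_{B_c}$ | $0.507$ ps |
| $A_0(0)$ from lattice QCD [18], as quoted in [9] | $0.477\pm0.031$ |
| Color-allowed coefficient $a_{\rm eff}$ [9] | $1.07$ |
| $\alpha_s$ at $M_W$ and at $4.8,\ 2.7,\ 1.5,\ 1$ GeV | $0.120,\ 0.216,\ 0.264,\ 0.35,\ 0.48$ |

The reference channel has
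$$
\mathcal B_\pi=\frac{\tau_{B_c}G_F^2|V_{cb}V_{ud}|^2}{32\pi M^3}\,(M^2-M_\psi^2)^3\,a_{\rm eff}^2f_\pi^2A_0(0)^2=8.2\times10^{-4}.
\tag{28}
$$
For $b_1$, $a_2$ and $K_2^*$, Eq. (6) gives the longitudinal and total branching ratios
$$
\mathcal B_L=\mathcal B_\pi\left|\frac{V_{uq}}{V_{ud}}\,\frac{2C_8\alpha_s}{9\,a_{\rm eff}}\,\frac{F_X(\mu)}{f_\pi}\,T\right|^2,\qquad \mathcal B=\frac{\mathcal B_L}{f_L}.
\tag{29}
$$

We take $\kappa=3\Delta/2=1.67$ GeV, for which $\xi=0.479$ matches the lattice form factor. At this point
$$\ell=1.0728-1.8702i,\quad Y=0.0530-0.0586i,\quad Y'=-0.0472-0.1695i,\quad Z=4.91+11.52i.$$
Table II shows that $|T|$ stays between 1.1 and 1.7 for wave functions whose form factors differ by a factor of four.

**TABLE II.** The longitudinal coefficient $T=V_1+S_1/\xi$. The second row is our central choice.

| $\kappa/\Delta$ | $\xi$ | $S_1^E/\xi$ | $S_1^M/\xi$ | $T$ | $\lvert T\rvert$ |
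|---|---|---|---|---|---|
| $1$ | 0.25 | $-1.12+0.24i$ | $-0.44-0.42i$ | $-1.02-1.10i$ | 1.49 |
| $3/2$ | 0.48 | $-1.06+0.55i$ | $-0.54-0.24i$ | $-1.05-0.61i$ | 1.21 |
| $2$ | 0.64 | $-0.98+0.76i$ | $-0.61-0.10i$ | $-1.05-0.25i$ | 1.08 |
| $\infty$ | 1 | $1.50i$ | $1.04i$ | $0.54+1.63i$ | 1.72 |

We set the renormalization scale by the mean gluon momentum $\bar k$, following Ref. [19]. It is defined by $\ln\bar k^2={\rm Re}\langle\ln k^2\rangle$, with the integrand of Eq. (14) as the weight. Part 6 of the Appendix gives
$$
\bar k\simeq2.7\ {\rm GeV}\quad\text{(full dipole)},\qquad \bar k\simeq0.5\ {\rm GeV}\quad\text{(electric spectator term alone)}.
\tag{30}
$$
We therefore use $\mu=2.7$ GeV and vary it between $1.5$ and $4.8$ GeV.

At leading logarithmic accuracy, $C_8=-0.95,\,-0.68,\,-0.50$ for $\mu=1.5,\,2.7,\,4.8$ GeV. The constants in Eq. (5) are multiplied by $[\alpha_s(\mu)/\alpha_s(1\,{\rm GeV})]^{32/75}=0.87,\,0.77,\,0.71$.

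In Eq. (20) we use the static values of both coefficients, $T_\perp=-0.77-0.32i$ and $T=-18iY=-1.06-0.95i$. Thus $|T_\perp/T|^2=0.34$. The results are collected in Tables III and IV.

**TABLE III.** Branching ratios. The bound follows from Eq. (16), which gives $|T|\le6.4$, and is evaluated at $\mu=2.7$ GeV.

| $X$ | $\mathcal B$ | Scale range of $\mathcal B$ | $\mathcal B$ in [6] | $\mathcal B_L$ | Bound on $\mathcal B_L$ | $\mathcal B_L$ in [6] |
|---|---|---|---|---|---|---|
| $b_1$ | $8.1\times10^{-6}$ | $(2.5\text{–}35)\times10^{-6}$ | $1.51\times10^{-3}$ | $7.3\times10^{-6}$ | $2.0\times10^{-4}$ | $1.36\times10^{-3}$ |
| $a_2$ | $1.7\times10^{-6}$ | $(0.5\text{–}7.6)\times10^{-6}$ | $2.89\times10^{-4}$ | $1.2\times10^{-6}$ | $3.5\times10^{-5}$ | $2.77\times10^{-4}$ |
| $K_2^*$ | $1.2\times10^{-7}$ | $(0.4\text{–}5.2)\times10^{-7}$ | $4.48\times10^{-5}$ | $8.1\times10^{-8}$ | $2.3\times10^{-6}$ | $4.26\times10^{-5}$ |

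**TABLE IV.** Ratios to the pion channel and longitudinal polarization fractions. The errors on $f_L$ correspond to an assigned factor of two in $|T_\perp/T|^2$.

| $X$ | $R_X$ | $R_X$ in [6] | $f_L$ | $f_L$ in [6] |
|---|---|---|---|---|
| $a_1$ | $4.8$ | $4.75$ | $0.75$ | $0.69$ |
| $b_1$ | $9.9\times10^{-3}$ | $0.65$ | $0.90^{+0.05}_{-0.08}$ | $0.90$ |
| $a_2$ | $2.1\times10^{-3}$ | $0.124$ | $0.72^{+0.12}_{-0.16}$ | $0.96$ |
| $K_2^*$ | $1.4\times10^{-4}$ | $0.019$ | $0.69^{+0.13}_{-0.16}$ | $0.95$ |

We make the following observations.

(1) With the same light-meson inputs, our ratios for $b_1$, $a_2$ and $K_2^*$ are 60 to 130 times smaller than those of Ref. [6]. They remain more than ten times smaller at $\mu=1.5$ GeV. Our $b_1$ branching ratio is also about 100 times smaller than the value $7.9\times10^{-4}$ of Ref. [5].

(2) No choice of wave function in Eq. (10) removes the difference from Ref. [6]. Its longitudinal branching ratios exceed our bounds by factors of about 7, 8 and 19. Their central values exceed the bounds over the whole scale range.

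(3) Equations (15) and (30) suggest an explanation. The spectator diagrams alone are dominated by soft gluons, for which $|C_8|\alpha_s$ is large. The vertex diagrams cancel this region and raise the mean momentum to 2.7 GeV. We have not reproduced the numerical integrations of Refs. [5,6], so we cannot say that this accounts for the entire difference.

Two other comparisons support a small ratio. The large-recoil kernel (13), which is exact in $m_c/m_b$, gives $\mathcal B_L(b_1)/\mathcal B_\pi\simeq0.006$ at the same scale. For a light spectator, Belle finds $\mathcal B(\bar B^0\to D^{*+}b_1^-)\,\mathcal B(b_1\to\omega\pi)<0.7\times10^{-4}$ [20], which is less than 3% of the $D^{*+}\pi^-$ branching ratio.

(4) Two relations are independent of the scale and of the heavy-meson wave functions. For a common shape of the distribution amplitudes, Eqs. (29) and (20) give
$$
\frac{\mathcal B_L(K_2^*)}{\mathcal B_L(a_2)}=\left|\frac{V_{us}F_{K_2^*}}{V_{ud}F_{a_2}}\right|^2=0.065,\qquad
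\frac{1/f_L(a_2)-1}{1/f_L(b_1)-1}=\frac{3m_{a_2}^2}{m_{b_1}^2}=3.4 .
\tag{31}
$$
The tables of Ref. [6] give $0.15$ and $0.4$, although the distribution amplitudes there have this common shape. In particular, we find that the tensor channels are less longitudinally polarized than the $b_1$ channel.

(5) For the $a_1$, the vanishing of the even $S_n$ supports the usual factorized estimate. Restore $m_X$ through $\cosh2\eta_X=(M^2+M_\psi^2-m_X^2)/(2MM_\psi)$, and let $\xi_X$ be the form factor at $\Delta=2m\sinh\eta_X$. Using $a_{\rm eff}$ for all helicities,
$$
R_{a_1}=\frac{f_{a_1}^2\,\xi_X^2\sinh2\eta_X}{f_\pi^2\,\xi^2\sinh2\eta}\;
\frac{(M-M_\psi)^2\cosh^2\eta_X+2m_X^2\cosh2\eta_X}{E^2}=4.8 .
\tag{32}
$$
The two terms in the last numerator are the longitudinal and transverse contributions. The branching ratio is $3.9\times10^{-3}$. This ratio agrees with Refs. [5,6]. It also agrees with the measured three-pion ratio $2.41\pm0.45$ [2], if the $a_1$ saturates that channel and half of its decays give three charged pions.

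(6) The main uncertainties are the following.

- Terms of order $\alpha_s^2$ are not calculated. They include two-gluon exchange with $O_0$ and the change of potential while the heavy pair is a color octet. For Coulombic binding they are formally comparable to the $1/m$ terms. We estimate them only by scale variation.
- The mass corrections change $|T|$ from $1.42$ to $1.21$. This small shift involves a partial cancellation between vertex and magnetic terms, so it may understate the uncertainty from $1/m^2$ terms.
- Higher-twist corrections are of relative order $m_X^2/E^2\simeq0.13$–$0.18$.
- The quoted errors on the $b_1$ moment and on the tensor decay constants [6] change the three rates by about 36%, 11% and 8%.

The bound (16) is exact for the amplitude (10). It does not cover the uncalculated corrections.

## IV. SUMMARY

We have calculated the one-gluon nonfactorizable amplitude of $B_c\to J/\psi X$ with both the vertex and the spectator diagrams, for an arbitrary ratio of recoil to internal momentum. The spectator term, Eq. (10), is complete through first order in the heavy-quark velocities. It vanishes for symmetric distribution amplitudes, and its first odd moment obeys the sharp bound (16). Its leading soft contribution cancels against the vertex diagrams.

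The $b_1$, $a_2$ and $K_2^*$ rates are about $10^{-2}$, $2\times10^{-3}$ and $10^{-4}$ of the $J/\psi\pi$ rate. The tensor channels should have a transverse fraction near 30%. A search for $B_c^+\to J/\psi\,b_1^+(\to\omega\pi^+)$ sensitive to one tenth of the $J/\psi\pi^+$ rate would distinguish these predictions from the existing ones.

## APPENDIX: FACTORIZATION FORMULAE

### 1. The vertex kernel

For $n\ge1$, the result of Ref. [7] is $V_n=\frac1{4\pi}\int_0^1dx\,\phi_n(x)F(x,-r_c)$, where
$$
\begin{aligned}
F(x,a)&=\Big(3+2\ln\frac x{\bar x}\Big)\ln a^2-7+f(x,a)+f(\bar x,1/a),\\
f(x,a)&=-\frac{y\,[3(1-y)+a]}{(1-y)^2}\ln y-\frac a{1-y}+2\big[h(y)-h(y')\big],\\
h(y)&=\frac{\ln y}{1-y}-\ln^2y-{\rm Li}_2(1-y).
\end{aligned}
\tag{A.1}
$$
Here $y=x(1-a^2)$, $y'=\bar x(1-a^2)$ and $r_c^2\to r_c^2-i0$. For $r_c\to1$, the $x$-dependent part of $F$ tends to $-4\pi i\ln(x/\bar x)$.

### 2. The spectator numerators

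Let $\mathbf l$ and $\mathbf l'$ be the relative momenta of the spectator in the $B_c$ and the $J/\psi$. It gives the momentum $\mathbf k=\Delta\hat{\mathbf z}+\mathbf l-\mathbf l'$ to the gluon. Integrating the wave functions at fixed $\mathbf k$ produces $\tilde\rho(\mathbf k-\Delta\hat{\mathbf z})$. Relative to the tree matrix element of $O_0$, the color factor is
$$\frac{{\rm tr}(T^aT^b)\,{\rm tr}(T^aT^b)}{N_c^2}=\frac{C_F}{2N_c}.$$

At order $1/m$, three effects are linear in $(\mathbf l+\mathbf l')/m$: the convection current, the gluon energy $k^0=\mathbf k\cdot(\mathbf l+\mathbf l')/2m$, and part of the weak vertex. The substitution $(\mathbf l,\mathbf l')\to(-\mathbf l',-\mathbf l)$ preserves $\mathbf k$ and reverses their sign. They therefore vanish for equal wave functions and are $O(1/m^2)$ in our expansion. In the vertex diagrams, the same argument leaves collinear $b$ and $c$ momenta, for which Eq. (A.1) applies.

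Let $\boldsymbol\sigma$, $\boldsymbol\sigma'$ and $\boldsymbol\tau$ be Pauli matrices on the $b\to c$ line, the spectator and the light line. Apart from $C_F\alpha_s/2N_c$, the potential generated by the spectator is
$$
-\frac{4\pi}{k^2}\,(1,\mathbf j),\qquad \mathbf j=-\frac{i\,\boldsymbol\sigma'\times\mathbf k}{2m}.
\tag{A.2}
$$

The weak vertex between left-handed spinors is $1-\boldsymbol\sigma\cdot\boldsymbol\tau$. The heavy spinors supply the boost factors $e^{\mp\eta\sigma_z/2}$, and a factor $1-\boldsymbol\sigma\cdot\mathbf u/2$ for each additional velocity $\mathbf u=-\mathbf l/m$ or $-\mathbf l'/m$. With $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$, the vertex becomes
$$
H=1-\sigma_z\tau_z-2e^{\eta}\sigma_+\tau_--2e^{-\eta}\sigma_-\tau_+-\frac i{2m}\,\boldsymbol\sigma\cdot\big[\boldsymbol\tau\times(\mathbf k-\Delta\hat{\mathbf z})\big].
\tag{A.3}
$$

Both light spinors are proportional to $|{\downarrow}\rangle$. Attaching the gluon to the quark or to the antiquark, of energy $p$, gives $N_-/D$ or $-N_+/D$, with
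$$
\begin{aligned}
N_-&=\langle\downarrow|(1+\mathbf j\cdot\boldsymbol\tau)\,[p(1-\tau_z)+\mathbf k\cdot\boldsymbol\tau]\,H|\downarrow\rangle,\\
N_+&=\langle\downarrow|H\,[p(1-\tau_z)+\mathbf k\cdot\boldsymbol\tau]\,(1+\mathbf j\cdot\boldsymbol\tau)|\downarrow\rangle .
\end{aligned}
\tag{A.4}
$$

We average over the azimuth of $\mathbf k$. This removes the terms proportional to $p\,j_z$. We also have $(\mathbf j\cdot\boldsymbol\tau)(\mathbf k\cdot\boldsymbol\tau)=-(\mathbf k\cdot\boldsymbol\tau)(\mathbf j\cdot\boldsymbol\tau)=\mathbf b\cdot\boldsymbol\tau$, where after averaging
$$
b_z=-\sigma'_z\,\frac{k_\perp^2}{2m},\qquad \mathbf b_\perp=-\boldsymbol\sigma'_\perp\,\frac{k^2+k_z^2}{4m}.
$$
Between the heavy spin singlet and the triplet with zero spin projection, the required nonzero matrix elements are
$$
\langle\sigma_z\rangle=-\langle\sigma'_z\rangle=1,\qquad \langle\sigma_\mp\sigma'_\pm\rangle=\pm\tfrac12 .
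$$
The tree vertex is thus normalized to one, and
$$
N_\mp=(2p-k_z)\mp\frac{k_\perp^2}{2m}+e^{\mp\eta}\,\frac{k^2+k_z^2}{2m}\pm\frac{k_\perp^2}{2m}.
\tag{A.5}
$$
The four terms come from the charge, from $b_z$, from $\mathbf b_\perp$, and from the last term of $H$. The second and fourth cancel, which proves Eq. (9).

### 3. Transformation to position space

Write
$$[N]=\int\frac{d^3k}{(2\pi)^3}\,e^{-i\mathbf k\cdot\mathbf r}\,\frac{4\pi N}{k^2D},\qquad \chi=[1].$$
Combine $k^2$ and $-D$ with a Feynman parameter $u$. The denominator becomes $[(\mathbf k-up\hat{\mathbf z})^2+\Lambda^2]^2$, with $\Lambda=-iup$. The Fourier transform of its inverse is $e^{-iupz-\Lambda r}/(8\pi\Lambda)$. Putting $p'=up$ gives
$$
2p\,\chi=-i\int^p\frac{dp'}{p'}\,e^{ip's},\qquad \frac{d\chi}{ds}=\frac12\,e_1(ps).
\tag{A.6}
$$
A small gluon mass $\lambda$ replaces $\Lambda$ by $\sqrt{\lambda^2-p'^2-i0}$ near the lower limit. The divergent constant is independent of $p$, so it cancels between quark and antiquark.

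Using $k_z\to i\partial_z$ and $\partial_zs=-\omega$, we obtain
$$
\begin{aligned}
[k_z]&=-\frac{i\omega}2\,e_1(ps),\qquad [k^2]=-\frac{e^{ips}}r,\\
[k_z^2]&=\partial_z\frac{e^{ips}-1}{2ipr}=-\frac{\omega}{2r}\big[e^{ips}+(1-\omega)\,e_1(ps)\big].
\end{aligned}
\tag{A.7}
$$
These relations turn Eq. (8) into Eqs. (10) and (11).

### 4. Transverse polarization

In the Wandzura–Wilczek approximation, the on-shell amplitude is expanded to first order in the relative transverse momentum of the light pair. At tree level, the two helicity amplitudes are proportional to $1/x$ and $1/\bar x$. The ratio of the corrected amplitude to the tree amplitude is then integrated with the respective weights [17]
$$
\int_x^1\frac{\phi(v)}v\,dv,\qquad \int_0^x\frac{\phi(v)}{\bar v}\,dv .
$$
For $\phi_1$ these are $U(x)$ and $-U(\bar x)$. For spin one, the normalization relative to the longitudinal amplitude is $e^{\mp\eta}m_X/E$ [8].

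For spin two the weights are twice as large [16]. The polarization tensor supplies $1/\sqrt2$ for helicity $\pm1$, compared with $\sqrt{2/3}$ for helicity zero. The net factor is $\sqrt3$, which gives the $J(J+1)$ in Eq. (20).

Consider the $\tau_+$ part of the weak vertex. Tilt the quark direction $\hat{\mathbf p}$ by a small angle $\theta$ toward the first coordinate axis. Its spinor becomes $\langle\hat{\mathbf p}|=\langle\downarrow|-\frac\theta2\langle\uparrow|$, and $s\to s-\theta r_1$. In the Coulomb field, the quark line is
$$\langle\hat{\mathbf p}|\,\big[2p\chi+i\chi'(1+\boldsymbol\tau\cdot\hat{\mathbf r})\big]\,|\uparrow\rangle,$$
where a prime means $d/ds$. Expand in $\theta$, average over the azimuth, and divide by the tree factor $-\theta/2$. Since $r_\perp^2/r=s(2-\omega)$, the result is
$$
2p\chi+i(2-\omega)(\chi'+s\chi'')=g_\perp .
\tag{A.8}
$$

The antiquark line is needed only at $\theta=0$, where it gives $-g_E$. Including the negative sign of the spectator charge and adding the charge at the origin yields Eq. (21). Constants drop out because $\int U\,dx=0$. The $\tau_-$ part gives the same integral after $x\leftrightarrow\bar x$.

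### 5. The exponential density

Let $\langle\cdots\rangle$ denote the average with weight $\rho\,e^{i\Delta z}/\xi$, and put $p=xE$. After multiplication by $e^{ips}$, the exponent is $-r[\kappa-i\Delta+i(\Delta-p)\omega]$. Integrating over $r$ and then $\omega$ gives
$$
\begin{aligned}
\langle e^{ips}\rangle&=\Big(1-\frac{ip}\kappa\Big)\frac{\zeta^2}{(x-\zeta)^2},&
\Big\langle\frac{e^{ips}}r\Big\rangle&=-\frac{E|\zeta|^2}{y_0}\,\frac\zeta{x-\zeta},\\
\langle(2-\omega)e^{ips}\rangle&=-\Big(1+\frac{i\Delta}\kappa\Big)\frac\zeta{x-\zeta},&
\Big\langle\frac{\omega\,e^{ips}}r\Big\rangle&=-\frac{2E\zeta^2}{y_0}\,G(x),
\end{aligned}
\tag{A.9}
$$
where
$$G(x)=\frac{\ln Q+1/Q-1}{(Q-1)^2},\qquad Q=\frac{x-\zeta}{\zeta^*}.$$

The pole terms cancel between the two parts of $\langle g_E\rangle$. For $[k_z^2]$ we use the total-derivative form in Eq. (A.7) and integrate by parts. Up to a constant common to $g_E$ and $g_\perp$, we find
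$$
\begin{aligned}
\langle g_E\rangle&=i\ln\frac{x-\zeta}x,\qquad
\langle g_\perp\rangle=\langle g_E\rangle+\frac\Delta\kappa\,\frac\zeta{x-\zeta},\\
\langle g_M\rangle&=\varepsilon\left[\frac{x_0|\zeta|^2}{y_0\,(x-\zeta)}-i\zeta^2\,\frac{G(x)-G(0)}x\right].
\end{aligned}
\tag{A.10}
$$

Equations (24)–(27) follow by integration over $x$, with $Z$ defined by $\zeta^{*2}Z=\int_0^1dx\,\phi_1\,[G(x)-G(0)]/x$. Changing the variable to $Q$ gives
$$
\begin{aligned}
Z={}&18(1-2x_0)(1-4x_0)\Big[\frac{l_1}{1-2x_0}+\frac{l_0}{2x_0}\Big]
-18(3-8x_0)\Big[{\rm Li}_2(1-e^{l})+l\Big]_{l=l_0}^{l=l_1}\\
&-36\big[(1+2iy_0)\,l_1-2iy_0\,l_0-2\big]+\frac{3\,(l_0+e^{-l_0}-1)}{4x_0^2},
\end{aligned}
\tag{A.11}
$$
where $l_0=\ln(-\zeta/\zeta^*)$ and $l_1=\ln[(1-\zeta)/\zeta^*]$ are principal logarithms. For $\kappa\to\infty$, Eq. (26) gives $S_1\to i(3/2+9\varepsilon/20)$, in agreement with the limiting case of the Proposition.

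### 6. The mean gluon momentum

Let $I_w(x)$ be the $\mathbf k$ integral in Eq. (14), divided by $\xi$, with an extra factor $w(k^2)$ inserted. On the pole $D=0$, put $k^2=4p^2v$. There $\tilde\rho/\xi=(1+\nu v)^{-2}$, with $\nu=x(x-2x_0)/|\zeta|^2$. Hence
$$
{\rm Im}\,I_w=-\frac12\int_0^1dv\,\frac{1-v}v\Big[1-\frac1{(1+\nu v)^2}\Big]\,w(4p^2v).
\tag{A.12}
$$
For $w=1$ this equals $-\frac12\ln(1+\nu)=-\ln|1-x/\zeta|$, which independently checks Eq. (24). For $w=\ln k^2$ it equals
$$
-\tfrac12\big[(\ln4p^2-1-1/\nu)\ln(1+\nu)+{\rm Li}_2(-\nu)+1\big].
$$

The function $I_w$ is analytic for ${\rm Im}\,x>0$ and grows at most as a power of a logarithm. Its imaginary part therefore determines it up to a constant. With $L=\ln(1-x/\zeta)$ and $L_0=L|_{x=2x_0}$,
$$
i\,\frac{dI_{\ln}}{dx}=\frac Lx-\frac{L-L_0}{x-2x_0}+\frac{\ln(4E^2x\zeta)-1}{x-\zeta}+\frac{\ln(x/\zeta^*)}{x-\zeta^*}-\frac d{dx}\,\frac{L-xL_0/2x_0}{\nu}.
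\tag{A.13}
$$
The right side is analytic in the upper half plane and has the required real part on the axis.

Measuring $k$ in GeV, four- and five-point Gauss rules give
$$2\int_0^1\phi_1I_{\ln}\,dx=18\int_0^1x^2\bar x^2\,\frac{dI_{\ln}}{dx}\,dx\simeq-3.0-0.93i$$
at $\kappa=3\Delta/2$. Division by $-18iY$ gives ${\rm Re}\langle\ln k^2\rangle\simeq2.0$.

For the vertex alone, the bracket in Eq. (A.12) is replaced by one. Up to a constant, $I_{\ln}=-i[\ln^2(-2ip)-\ln(-2ip)]$. The corresponding moment is
$$-\frac{3i}2\Big(\ln4E^2-\frac{19}6-i\pi\Big)=-4.71-0.98i .$$
Subtracting this from the dipole moment and dividing by $S_1^E/\xi$ gives ${\rm Re}\langle\ln k^2\rangle\simeq-1.3$ for the spectator. These two values give Eq. (30).
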